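\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathfrak L}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dist}{\mathsf d}
\newcommand{\dive}{\operatorname{div}}

\title[Nested superposition by sampling]{The nested superposition principle
for random measures by sampling of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the nested superposition principle of Pinzi and
Savar\'e for the continuity equation on $\PP(\PP(\R^d))$, driven by an
integrable Borel non-local vector field. We sample $N$ points from the random
measure and add a small Gaussian noise. The law of the sample is transported by
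an ordinary differential equation with locally Lipschitz coefficients, and the
empirical measures of its trajectories converge in law, along a subsequence, to
the required lifting. The argument
\begin{itemize}
\item produces both liftings with one passage to the limit;
\item assumes no superposition principle, in finite or infinite dimension;
\item needs no measurable selection.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A narrowly continuous curve of probability measures that solves
\begin{equation}\label{eq:CE}
\partial_t m_t+\dive(v_tm_t)=0\quad\text{in }\mathscr D'((0,T)\times\R^n),
\qquad \int_0^T\!\!\int|v_t|\,dm_t\,dt<+\infty,
\end{equation}
is the curve of time marginals of a random integral curve of $v$. For locally
Lipschitz $v$ this is the method of characteristics. For Borel $v$ it is
Ambrosio's superposition principle \cite{Amb04,AGS08,AC14}.

Pinzi and Savar\'e \cite{PS25} proved an analogue for curves
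$M_t\in\PP(\PP(\R^d))$ of laws of random measures, with a velocity
$b_t(x,\mu)$ that depends on both the point and the measure. They lift such a
curve twice, first to a random solution of a non-local continuity equation and
then to a random probability measure on trajectories. In this paper we construct
the second lifting directly, and obtain the first by projection.

\medskip\noindent
\textbf{Systems of $N$ particles.}
The motivating example in \cite{PS25} is a system of $N$ interacting particles
with random initial positions, which is lifted by the empirical measure of its
trajectories. We show that every solution is a limit of particle systems.

At a fixed time $t$, draw $\mu$ with law $M_t$ and then $N$ independent points
$X_i$ with law $\mu$. Let $Y_i$ be $X_i$ plus a small Gaussian noise, and give
the $i$-th particle the velocity
\[
\EE\big[\,b_t(X_i,\mu)\mid Y_1,\dots,Y_N\big].
\]
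This velocity is a smooth function of $(Y_1,\dots,Y_N)$, and its flow transports
the law of $(Y_1,\dots,Y_N)$ exactly. By the law of large numbers, a large
sample almost determines $\mu$, so the conditioning loses nothing in the limit.

\medskip\noindent
\textbf{The nested superposition principle.}
We write $C_T(S)=C([0,T],S)$. For $\lambda\in\PP(C_T(S))$, let $\lambda_t$ be
its marginal at time $t$, and set
\[
E_t(\lambda):=\lambda_t,\qquad E(\lambda):=(\lambda_t)_{t\in[0,T]},\qquad
\mathfrak e_t(\bs\mu):=\mu_t\quad\text{for }\bs\mu\in C_T(\PP(S)).
\]
A \emph{cylinder function} on $\PP(\R^d)$ has the form
$F(\mu)=\Psi(\int\phi_1d\mu,\dots,\int\phi_kd\mu)$ with $\Psi\in C^1_b(\R^k)$
and $\phi_i\in C^1_c(\R^d)$. Its Wasserstein gradient is
\[
\nabla_WF(x,\mu):=\sum_{i=1}^k\partial_i\Psi
\Big(\int\phi_1d\mu,\dots,\int\phi_kd\mu\Big)\nabla\phi_i(x).
\]

\begin{theorem}[{\cite[Theorem 1.2]{PS25}}]\label{thm:main}
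Let $(M_t)_{t\in[0,T]}\in C_T(\PP(\PP(\R^d)))$, and let
$b:[0,T]\times\R^d\times\PP(\R^d)\to\R^d$ be a Borel map with
\begin{equation}\label{eq:norm}
\|b\|:=\int_0^T\!\!\iint|b_t(x,\mu)|\,d\mu(x)\,dM_t(\mu)\,dt<+\infty.
\end{equation}
Suppose that every cylinder function $F$ satisfies
\begin{equation}\label{eq:CERM}
\frac d{dt}\int F\,dM_t=\iint b_t(x,\mu)\cdot\nabla_WF(x,\mu)\,d\mu(x)\,dM_t(\mu)
\quad\text{in }\mathscr D'(0,T).
\end{equation}
Then there are $\Lambda\in\PP(C_T(\PP(\R^d)))$ and
$\LL\in\PP(\PP(C_T(\R^d)))$ with the following properties.
\begin{enumerate}
\item $(\mathfrak e_t)_\#\Lambda=M_t$ for all $t\in[0,T]$, and
$\Lambda$-a.e.\ $\bs\mu$ is absolutely continuous and solves
$\partial_t\mu_t+\dive(b_t(\cdot,\mu_t)\mu_t)=0$ in
$\mathscr D'((0,T)\times\R^d)$.
\item $(E_t)_\#\LL=M_t$ for all $t\in[0,T]$, and $\LL$-a.e.\ $\lambda$ is
concentrated on absolutely continuous curves $\gamma$ with
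$\dot\gamma(t)=b_t(\gamma(t),\lambda_t)$ for a.e.\ $t$.
\item $\Lambda=E_\#\LL$.
\end{enumerate}
\end{theorem}

The only result on the continuity equation that we use is the method of
characteristics. In particular, the proof gives Ambrosio's principle as the
special case $M_t=\delta_{\mu_t}$.

\medskip\noindent
\textbf{Related results and literature.}
The proof in \cite{PS25} has two stages. To obtain $\Lambda$, it embeds
$\PP(\R^d)$ in $\R^\infty$, applies the superposition principle of Ambrosio and
Trevisan \cite{AT14}, and shows that the resulting curves stay in the image of
the embedding. To obtain $\LL$, it applies Ambrosio's principle to each curve
$\bs\mu$, proves that the relevant sets of solutions are Borel, and selects the
liftings by a Souslin measurable map. Pinzi \cite{Pin25} follows the same scheme
to allow a diffusion term and a weaker, weighted integrability condition.
Earlier, Lacker, Shkolnikov and Zhang \cite{LSZ23} treated equations with
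diffusion and common noise under $L^p$ bounds, $p>1$. They too pass through
$\R^\infty$, and then use a second approximation procedure. We do not address
diffusions or weights here.

Our proof is closest to the proof of Ambrosio's principle in
\cite[Theorem 8.2.1]{AGS08} and \cite{AC14}. From it we take the Gaussian
smoothing of density and flux, and the comparison of the limit with continuous
vector fields. The moment measures $\int\mu^{\otimes N}dM_t$ are the classical
link between statistical solutions and mean-field hierarchies
\cite{Spo81,GMR13}; for Hartree hierarchies this link is combined with a
superposition principle in \cite{ALR18}. Conditional expectations serve as
velocities in mimicking theorems \cite{Gyo86} and in the finite-dimensional
projections of \cite{AT14}. The reduction of tightness to mean measures is the
one in \cite[Proposition 2.2]{Szn91}. Our contribution is to use sampling as
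the regularization, which lets Ambrosio's argument run once and reach $\LL$
without constructing $\Lambda$ first.

\medskip\noindent
\textbf{Plan of the paper.}
\textbf{Section \ref{sec:prel}} fixes the notation, recalls the method of
characteristics and proves a compactness lemma.
\textbf{Section \ref{sec:proof}} contains the proof of Theorem \ref{thm:main}.
\textbf{Section \ref{sec:more}} is not needed for that proof. It shows that
$\LL$ can be chosen as an image of $\Lambda$, and that sampling also gives the
metric version of the principle, \cite[Theorem 1.1]{PS25}.

\section{Preliminaries}\label{sec:prel}

\subsection{Spaces of curves and measures}
Throughout, $(S,\dist)$ is a complete separable metric space. We use the
following notation.

\smallskip
\begin{tabular}{ll}
$C_T(S)$ & continuous curves $[0,T]\to S$, with uniform convergence\\
$\omega_\delta(\gamma)$ & $\sup_{|t-s|\le\delta}\dist(\gamma(s),\gamma(t))$\\
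$\PP(S)$ & Borel probability measures, with the narrow topology\\
$\hat W_1$ & the Wasserstein distance on $\PP(S)$ with cost $\dist\wedge1$
\end{tabular}

\smallskip\noindent
The distance $\hat W_1$ induces the narrow topology, and absolute continuity in
Theorem \ref{thm:main}(1) refers to it. The maps $E_t$ and $E$ are continuous,
because $\sup_t\hat W_1(\lambda_t,\lambda'_t)\le\hat W_1(\lambda,\lambda')$.
The map $\lambda\mapsto\lambda\otimes\delta_\lambda$ is narrowly continuous.
Hence $\lambda\mapsto\int f(\gamma,\lambda)\,d\lambda(\gamma)$ is continuous
when $f$ is bounded and continuous, and it is Borel when $f\ge0$ is Borel.

We use the law of large numbers in Varadarajan's form
\cite[Theorem 11.4.1]{Dud02}: if $X_1,X_2,\dots$ are independent with law
$\mu\in\PP(S)$, then $\frac1N\sum_{i\le N}\delta_{X_i}\to\mu$ narrowly, almost
surely.

\subsection{The method of characteristics}

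\begin{prop}[{\cite[Proposition 8.1.8]{AGS08}}]\label{prop:char}
Let $(m_t)\in C_T(\PP(\R^n))$ and a Borel field $v$ satisfy \eqref{eq:CE}.
Assume that
\[
\int_0^T\Big(\sup_K|v_t|+\operatorname{Lip}(v_t,K)\Big)dt<+\infty
\quad\text{for every compact }K\subset\R^n.
\]
Then, for $m_0$-a.e.\ initial point, the solution of
$\dot\gamma(t)=v_t(\gamma(t))$ exists on all of $[0,T]$. If $\gamma(0)$ has law
$m_0$, then $\gamma(t)$ has law $m_t$ for every $t\in[0,T]$.
\end{prop}

\subsection{Compactness of random measures on curves}

\begin{lemma}\label{lem:compact}
Let $\LL^N\in\PP(\PP(C_T(S)))$ satisfy $(E_t)_\#\LL^N\to M_t$ for every
$t\in[0,T]$, and
\begin{equation}\label{eq:modulus}
\lim_{\delta\downarrow0}\,\sup_N\iint\omega_\delta(\gamma)\,
d\lambda(\gamma)\,d\LL^N(\lambda)=0.
\end{equation}
Then a subsequence converges narrowly to some $\LL$, and $(E_t)_\#\LL=M_t$ for
every $t$.
\end{lemma}

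\begin{proof}
Set $\bar\lambda^N:=\int\lambda\,d\LL^N(\lambda)$. For each $t$, the marginals
$\bar\lambda^N_t$ converge to $\int\mu\,dM_t(\mu)$, so they are tight. Fix a
dense sequence $(t_k)$ in $[0,T]$. By this tightness and \eqref{eq:modulus},
there are compact sets $K_k\subset S$ and numbers $\delta_k>0$ such that
\[
A_k:=\{\gamma:\gamma(t_k)\in K_k,\ \omega_{\delta_k}(\gamma)\le1/k\}
\quad\text{satisfies}\quad \sup_N\bar\lambda^N(A_k^c)\le4^{-k}.
\]
Each $\bigcap_{k>l}A_k$ is closed, equicontinuous, and takes values in compact
sets at a dense set of times. Since $S$ is complete, it is compact by the
Arzel\`a--Ascoli theorem. Therefore
$\mathcal K_m:=\{\lambda:\lambda(A_k^c)\le2^{-k}\text{ for all }k>m\}$ is tight,
hence relatively compact. Markov's inequality gives
$\LL^N(\mathcal K_m^c)\le\sum_{k>m}2^{-k}=2^{-m}$ for all $N$. We conclude by
Prokhorov's theorem and the continuity of $E_t$.
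\end{proof}

\section{Proof of the nested superposition principle}\label{sec:proof}

We work under the assumptions of Theorem \ref{thm:main}. The function
$\beta(t):=\iint|b_t|\,d\mu\,dM_t$ belongs to $L^1(0,T)$. We redefine $b_t:=0$
at the negligible set of times where $\beta(t)=+\infty$, which changes neither
the assumptions nor the conclusions.

\subsection{From $M_t$ to $N$ particles}
For each $t$, consider the following random variables, with joint law
$\mathbb P_t$ and expectation $\EE_t$:
\begin{itemize}
\item $\mu$ has law $M_t$;
\item given $\mu$, the points $X_1,X_2,\dots$ are independent with law $\mu$;
\item $Z_1,Z_2,\dots$ are standard Gaussian vectors in $\R^d$, independent of
each other and of the previous variables.
\end{itemize}
Set
\[
B_i:=b_t(X_i,\mu),\qquad Y_i^N:=X_i+\frac{Z_i}N,\qquad
\mu^N:=\frac1N\sum_{i=1}^N\delta_{Y^N_i}.
\]
The $\hat W_1$-distance between $\mu^N$ and $\frac1N\sum_{i\le N}\delta_{X_i}$
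is at most $N^{-2}\sum_{i\le N}|Z_i|$. So the law of large numbers, applied
conditionally on $\mu$, gives
\begin{equation}\label{eq:LLN}
(Y^N_1,\mu^N)\longrightarrow(X_1,\mu)\qquad\mathbb P_t\text{-almost surely.}
\end{equation}

\begin{prop}\label{prop:particles}
For every $N$ there are random absolutely continuous curves
$\gamma_1,\dots,\gamma_N$ in $\R^d$ whose empirical measure
$\lambda^N:=\frac1N\sum_i\delta_{\gamma_i}$ has the following properties.
\begin{enumerate}
\item[(i)] For every $t$, the law of $\lambda^N_t$ is the law of $\mu^N$ under
$\mathbb P_t$.
\item[(ii)] For every convex $\theta:\R^d\to[0,+\infty)$ and every bounded Borel
$c:[0,T]\times\R^d\times\PP(\R^d)\to\R^d$,
\begin{equation}\label{eq:key}
\EE\,\frac1N\sum_{i=1}^N\int_0^T
\theta\big(\dot\gamma_i(t)-c_t(\gamma_i(t),\lambda^N_t)\big)\,dt
\le\int_0^T\EE_t\,\theta\big(B_1-c_t(Y^N_1,\mu^N)\big)\,dt.
\end{equation}
\end{enumerate}
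\end{prop}

\begin{proof}
Write $\bs X=(X_1,\dots,X_N)$ and $\bs Y=(Y^N_1,\dots,Y^N_N)$. Let $g$ be the
density of $Z_1/N$. For $\bs y\in(\R^d)^N$, set $\bs g(\bs y):=\prod_ig(y_i)$
and
\[
\rho_t(\bs y):=\EE_t\big[\bs g(\bs y-\bs X)\big]>0,\qquad
j_{t,i}(\bs y):=\EE_t\big[B_i\,\bs g(\bs y-\bs X)\big],\qquad
v_{t,i}:=\frac{j_{t,i}}{\rho_t}.
\]
Let $j_t$ and $v_t$ be the fields on $(\R^d)^N$ with these components. Since the
noise is independent of $(\mu,\bs X)$, every bounded Borel $h$ satisfies
$\EE_t[h(\bs Y)]=\int h\rho_t\,d\bs y$ and
$\EE_t[B_ih(\bs Y)]=\int hj_{t,i}\,d\bs y$. In other words,
\begin{equation}\label{eq:cond}
\bs Y\text{ has density }\rho_t,\qquad v_{t,i}(\bs Y)=\EE_t[B_i\mid\bs Y].
\end{equation}

\textbf{Step 1}: \emph{the equation for $\rho$.}
Fix $\bs y$ and consider
\[
F(\mu):=\prod_{i=1}^N\int g(y_i-x)\,d\mu(x).
\]
This function is admissible in \eqref{eq:CERM}. Indeed, each $g(y_i-\cdot)$ is a
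limit in the $C^1$ norm of functions in $C_c^1(\R^d)$, and on bounded sets the
product agrees with a function in $C^1_b(\R^N)$. So $F$ and $\nabla_WF$ are
uniform limits of cylinder functions and of their gradients, and
\eqref{eq:CERM} passes to the limit by \eqref{eq:norm}.

By conditional independence, $\int F\,dM_t=\rho_t(\bs y)$ and
\[
\iint b_t\cdot\nabla_WF\,d\mu\,dM_t
=-\sum_{i=1}^N\EE_t\Big[B_i\cdot\nabla g(y_i-X_i)\prod_{k\ne i}g(y_k-X_k)\Big]
=-\dive j_t(\bs y).
\]
Thus $\partial_t\rho_t(\bs y)+\dive j_t(\bs y)=0$ in $\mathscr D'(0,T)$ for every
$\bs y$. Testing with $\zeta(\cdot,\bs y)$, where
$\zeta\in C_c^\infty((0,T)\times\R^{dN})$, and integrating in $\bs y$, we obtain
$\partial_t\rho_t+\dive(v_t\rho_t)=0$ in distributions.

\textbf{Step 2}: \emph{the flow.}
Since $\bs g$ and its derivatives are bounded, $\|\rho_t\|_{C^1}\le C_N$ and
$\|j_t\|_{C^1}\le C_N\beta(t)$. Since $F$ is bounded and continuous,
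$\rho_t(\bs y)=\int F\,dM_t$ is continuous in $t$. Hence $t\mapsto\rho_t\,d\bs y$
is narrowly continuous, by Scheff\'e's lemma. Moreover, $\rho$ is jointly
continuous and positive, so it is bounded away from zero on compact sets. On
each ball, $|v_t|+|\nabla v_t|$ is therefore bounded by a multiple of
$\beta(t)$. Finally, $\int|v_t|\rho_t\,d\bs y\le N\beta(t)$ by \eqref{eq:cond}.

Proposition \ref{prop:char} now provides a random curve
$\bs\gamma=(\gamma_1,\dots,\gamma_N)$ with
$\dot{\bs\gamma}(t)=v_t(\bs\gamma(t))$, such that $\bs\gamma(t)$ has the law of
$\bs Y$ under $\mathbb P_t$ for every $t$. This proves (i).

\textbf{Step 3}: \emph{the estimate.}
By Step 2 and Fubini's theorem, the left-hand side of \eqref{eq:key} equals
\[
\frac1N\sum_{i=1}^N\int_0^T
\EE_t\,\theta\big(v_{t,i}(\bs Y)-c_t(Y^N_i,\mu^N)\big)\,dt.
\]
The variable $c_t(Y_i^N,\mu^N)$ is a function of $\bs Y$. By \eqref{eq:cond} and
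the conditional Jensen inequality, the $i$-th expectation is at most
$\EE_t\,\theta(B_i-c_t(Y^N_i,\mu^N))$. By symmetry, this does not depend on $i$.
\end{proof}

\subsection{From $N$ particles to $\LL$}

\begin{proof}[Proof of Theorem \ref{thm:main}, Claim (2)]
Let $\LL^N$ be the law of $\lambda^N$.

\textbf{Step 1}: \emph{existence of a limit.}
By Proposition \ref{prop:particles}(i) and \eqref{eq:LLN},
$(E_t)_\#\LL^N\to M_t$ for every $t$. For $R>0$, an absolutely continuous curve
satisfies $\omega_\delta(\gamma)\le R\delta+\int_0^T(|\dot\gamma|-R)^+dt$. So
\eqref{eq:key}, with $\theta=(|\cdot|-R)^+$ and $c=0$, gives
\[
\sup_N\iint\omega_\delta\,d\lambda\,d\LL^N\le R\delta+\big\|(|b|-R)^+\big\|.
\]
Letting $\delta\downarrow0$ and then $R\to+\infty$ proves \eqref{eq:modulus}.
By Lemma \ref{lem:compact}, $\LL^N\to\LL$ along a subsequence, and
$(E_t)_\#\LL=M_t$ for every $t$. By Fubini's theorem, every Borel field $f$ then
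satisfies
\begin{equation}\label{eq:marg}
\iint\int_0^T|f_t(\gamma(t),\lambda_t)|\,dt\,d\lambda(\gamma)\,d\LL(\lambda)=\|f\|,
\end{equation}
where $\|\cdot\|$ is the norm in \eqref{eq:norm}.

\textbf{Step 2}: \emph{the equation for the trajectories.}
For a Borel field $c$, define the Borel function
\[
D_c(\gamma,\lambda):=1\wedge\sup_{t\in[0,T]}
\Big|\gamma(t)-\gamma(0)-\int_0^tc_s(\gamma(s),\lambda_s)\,ds\Big|,
\]
with the value $1$ if the integrand is not in $L^1(0,T)$. We have to show that
$\iint D_b\,d\lambda\,d\LL=0$.

Let $c$ be bounded and continuous. By dominated convergence $D_c$ is continuous,
so $\lambda\mapsto\int D_c(\gamma,\lambda)\,d\lambda(\gamma)$ is bounded and
continuous. We use \eqref{eq:key} with $\theta=|\cdot|$, and then
\eqref{eq:LLN} with dominated convergence. Along the subsequence, this gives
\[
\iint D_c\,d\lambda\,d\LL=\lim_N\iint D_c\,d\lambda\,d\LL^N
\le\lim_N\int_0^T\EE_t\big|B_1-c_t(Y^N_1,\mu^N)\big|\,dt=\|b-c\|.
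\]
Since $D_b(\gamma,\lambda)\le D_c(\gamma,\lambda)
+\int_0^T|b_t-c_t|(\gamma(t),\lambda_t)\,dt$, it follows from \eqref{eq:marg}
that
\[
\iint D_b\,d\lambda\,d\LL\le2\|b-c\|.
\]
Now $\|\cdot\|$ is the $L^1$ norm of a finite Borel measure on the metrizable
space $[0,T]\times\R^d\times\PP(\R^d)$. Bounded continuous fields are dense for
such a norm, so the right-hand side can be made arbitrarily small.
\end{proof}

\subsection{From $\LL$ to $\Lambda$}

\begin{proof}[Proof of Theorem \ref{thm:main}, Claims (1) and (3)]
Set $\Lambda:=E_\#\LL$. Then $(\mathfrak e_t)_\#\Lambda=(E_t)_\#\LL=M_t$. By
Claim (2) and \eqref{eq:marg}, $\LL$-a.e.\ $\lambda$ is concentrated on
solutions of $\dot\gamma(t)=b_t(\gamma(t),\lambda_t)$ and satisfies
$\int_0^T\!\int|b_t(\cdot,\lambda_t)|\,d\lambda_t\,dt<+\infty$. For such
$\lambda$ and $s<t$,
\[
\hat W_1(\lambda_s,\lambda_t)\le\int|\gamma(t)-\gamma(s)|\,d\lambda(\gamma)
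\le\int_s^t\!\!\int|b_r(\cdot,\lambda_r)|\,d\lambda_r\,dr,
\]
so $E(\lambda)$ is absolutely continuous. For
$\zeta\in C_c^\infty((0,T)\times\R^d)$, the chain rule gives
\[
\int_0^T\!\!\int\big(\partial_t\zeta+b_t(\cdot,\lambda_t)\cdot\nabla\zeta\big)\,
d\lambda_t\,dt
=\iint_0^T\frac d{dt}\zeta(t,\gamma(t))\,dt\,d\lambda(\gamma)=0.
\]
By inner regularity, $\LL$ is concentrated on a $\sigma$-compact set of such
measures $\lambda$. Its image under $E$ is $\sigma$-compact, hence Borel, and has
full $\Lambda$-measure. Every curve in this image has the properties required in
Claim (1).
\end{proof}

\section{Lifting maps and the metric principle}\label{sec:more}

\subsection{From $\Lambda$ back to $\LL$}
The selection in \cite{PS25} has a by-product that is not part of Theorem
\ref{thm:main}: it gives $\LL=G_\#\Lambda$ for a measurable map $G$. This can be
recovered by averaging.

\begin{lemma}\label{lem:G}
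Let $\LL\in\PP(\PP(C_T(S)))$ and $\Lambda=E_\#\LL$. There is a Borel map
$G:C_T(\PP(S))\to\PP(C_T(S))$ with $E(G(\bs\mu))=\bs\mu$ for
$\Lambda$-a.e.\ $\bs\mu$, such that for every Borel $f\ge0$
\[
\iint f(\gamma,E(\lambda))\,d\lambda(\gamma)\,d(G_\#\Lambda)(\lambda)
=\iint f(\gamma,E(\lambda))\,d\lambda(\gamma)\,d\LL(\lambda).
\]
\end{lemma}

\begin{proof}
Disintegrate $\LL=\int\LL_{\bs\mu}\,d\Lambda(\bs\mu)$ with respect to $E$, and
set $G(\bs\mu):=\int\lambda\,d\LL_{\bs\mu}(\lambda)$. For
$\Lambda$-a.e.\ $\bs\mu$, the measure $G(\bs\mu)$ is an average of measures with
marginals $(\mu_t)$, so it has the same marginals. Both sides of the identity
equal $\iint f(\gamma,\bs\mu)\,dG(\bs\mu)(\gamma)\,d\Lambda(\bs\mu)$.
\end{proof}

The function $D_b(\gamma,\lambda)$ depends on $\lambda$ only through
$E(\lambda)$. Hence Theorem \ref{thm:main} also holds with $G_\#\Lambda$ in
place of $\LL$.

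\subsection{Absolutely continuous curves of random measures}
Let $p>1$. We denote by $W_p$ the $p$-Wasserstein distance, and by
$\mathcal W_p$ the one on $\PP_p(\PP_p(S))$ built over $W_p$. For a curve $z$ in
any metric space, set
\begin{equation}\label{eq:action}
a_p(z):=\sup_{0=t_0<\dots<t_n=T}\ \sum_{k=1}^n
\frac{\operatorname{dist}(z(t_{k-1}),z(t_k))^p}{(t_k-t_{k-1})^{p-1}}.
\end{equation}
The sums increase under refinement. By the classical formula of F.~Riesz,
$a_p(z)$ is finite exactly when $z\in AC^p_T$, and then
$a_p(z)=\int_0^T|\dot z|^p\,dt$. The functional $a_p$ is lower semicontinuous on
$C_T(S)$. It is also lower semicontinuous on $C_T(\PP(S))$, where we compute it
with $W_p\in[0,+\infty]$.

Here, like \cite{PS25}, we rely on Lisini's theorem \cite{Lis07}: if $Z$ is
complete and separable, then every $\bs m\in AC^p_T(\PP_p(Z))$ is the curve of
marginals of some $\eta\in\PP(C_T(Z))$ with $\int a_p\,d\eta=a_p(\bs m)$.

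\begin{theorem}[{\cite[Theorem 1.1]{PS25}}]
Let $\bs M\in AC^p_T(\PP_p(\PP_p(S)))$. There are $\LL\in\PP(\PP(C_T(S)))$ and
$\Lambda=E_\#\LL$ such that $(E_t)_\#\LL=(\mathfrak e_t)_\#\Lambda=M_t$ for every
$t$, and
\begin{equation}\label{eq:energy}
a_p(\bs M)=\int a_p(\bs\mu)\,d\Lambda(\bs\mu)
=\iint a_p(\gamma)\,d\lambda(\gamma)\,d\LL(\lambda).
\end{equation}
In particular, $\Lambda$ is concentrated on $AC^p_T(\PP_p(S))$, and
$\LL$-a.e.\ $\lambda$ is concentrated on $AC^p_T(S)$. Moreover,
$\LL=G_\#\Lambda$ for a Borel map $G$ with $E\circ G=\mathrm{id}$
$\Lambda$-a.e.
\end{theorem}

\begin{proof}
\textbf{Step 1}: \emph{particles.}
Give $S^N$ the distance $\dist_N$ defined by
$\dist_N^p(\bs x,\bs y)=\frac1N\sum_i\dist^p(x_i,y_i)$, and set
$m^N_t:=\int\mu^{\otimes N}dM_t(\mu)\in\PP_p(S^N)$. Let $\phi,\psi\in C_b(S^N)$
satisfy $\phi(\bs x)+\psi(\bs y)\le\dist_N^p(\bs x,\bs y)$. Integrating against
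the $N$-th power of a coupling of $\mu$ and $\nu$ shows that
\[
\int\phi\,d\mu^{\otimes N}+\int\psi\,d\nu^{\otimes N}\le W_p^p(\mu,\nu).
\]
We integrate this against a coupling of $M_s$ and $M_t$ and use Kantorovich
duality, to get $W_p(m^N_s,m^N_t)\le\mathcal W_p(M_s,M_t)$. Lisini's theorem in
$S^N$ then gives random curves $\gamma_1,\dots,\gamma_N$ whose joint law at time
$t$ is $m^N_t$, with $\EE\,\frac1N\sum_ia_p(\gamma_i)\le a_p(\bs M)$.

\textbf{Step 2}: \emph{the limit.}
Let $\LL^N$ be the law of $\frac1N\sum_i\delta_{\gamma_i}$. The law of large
numbers gives $(E_t)_\#\LL^N\to M_t$, and the bound
$\omega_\delta\le\delta^{1-1/p}a_p^{1/p}$ gives \eqref{eq:modulus}. Let $\LL$ be
a limit from Lemma \ref{lem:compact}, and $\Lambda:=E_\#\LL$. By lower
semicontinuity, $\iint a_p\,d\lambda\,d\LL\le a_p(\bs M)$. Conversely,
\[
\mathcal W_p^p(M_s,M_t)\le\int W_p^p(\mu_s,\mu_t)\,d\Lambda(\bs\mu),\qquad
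W_p^p(\lambda_s,\lambda_t)\le\int\dist^p(\gamma(s),\gamma(t))\,d\lambda(\gamma).
\]
Inserting these in \eqref{eq:action} yields
$a_p(\bs M)\le\int a_p\,d\Lambda\le\iint a_p\,d\lambda\,d\LL$, which proves
\eqref{eq:energy}. The concentration properties follow, since
$\mu_0\in\PP_p(S)$ for $\Lambda$-a.e.\ $\bs\mu$. Finally, we replace $\LL$ by the
measure $G_\#\Lambda$ of Lemma \ref{lem:G}. This preserves both $\Lambda$ and
\eqref{eq:energy}.
\end{proof}

\end{document}
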